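\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{fact}[teo]{Fact}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{\Alph{condition}}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\re}{Re}

\title[$SU(2)$-abelian graph manifolds: a short proof]{A short proof of the classification of $SU(2)$-abelian graph manifolds with a single JSJ torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
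Bascape determined which unions of two Seifert spaces, each fibred over a disk with two singular fibers, have only abelian $SU(2)$-representations. We give a short, self-contained proof of this classification. The trigonometric estimates and computer searches of the original argument are replaced by one interval of angles, which works for all but three types of Seifert piece, and one pigeonhole count.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to give a short proof of Bascape's classification \cite{Bas} of the $SU(2)$-abelian manifolds built from two Seifert pieces, each with base a disk and two singular fibers.

A manifold is \emph{$SU(2)$-abelian} when all homomorphisms from its fundamental group to $SU(2)$ have abelian image. Sivek and Zentner \cite{SZ} found the closed orientable Seifert spaces with this property. Toroidal examples, made of two torus knot exteriors, go back to Motegi \cite{Mot}. They belong to the family considered here.

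Let $M_1=\mathbb{D}^2(p_1/q_1,p_2/q_2)$ and $M_2=\mathbb{D}^2(p_3/q_3,p_4/q_4)$, where $2\le p_1\le p_2$ and $2\le p_3\le p_4$. Glue their boundaries by any diffeomorphism to form $M=M_1\cup_\Sigma M_2$. Put $g_1=\gcd(p_1,p_2)$ and $g_2=\gcd(p_3,p_4)$. The torus $\Sigma$ carries the regular fiber $h_i$ and the rational longitude $\lambda_i$ of $M_i$. We write $o_i$ for the order of $\lambda_i$ in $H_1(M_i;\Z)$, and $\Delta$ for geometric intersection number on $\Sigma$.

\begin{teo}[{\cite[Theorem 1.1]{Bas}}]\label{teo:main}
Label the pieces so that $g_1\le g_2$. Then $M$ is $SU(2)$-abelian if and only if $\Delta(h_1,h_2)=1$ and Conditions A, B and C all hold.
\end{teo}

\begin{condition}
At least one of these is true:
\begin{itemize}
\item $g_1=1$;
\item $g_1=2$ and $o_1=1$;
\item $g_2=2$ and $o_2=1$;
\item $g_1=2$, $o_2$ is odd and $\Delta(\lambda_2,h_1)$ is even.
\end{itemize}
\end{condition}

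\begin{condition}
At least one of these is true:
\begin{itemize}
\item $\Delta(\lambda_2,h_1)=0$, $p_1=2$ and $o_2$ is odd;
\item $\Delta(\lambda_2,h_1)=1$ and $o_2\le2$;
\item $\Delta(\lambda_2,h_1)=4$, $(p_1,p_2)=(2,4)$ and $o_2=1$.
\end{itemize}
\end{condition}

\begin{condition}
At least one of these is true:
\begin{itemize}
\item $\Delta(\lambda_1,h_2)=1$ and $o_1\le2$;
\item $\Delta(\lambda_1,h_2)=2$, $(p_3,p_4)=(4,4)$ and $o_1=1$;
\item $\Delta(\lambda_1,h_2)=3$, $(p_3,p_4)=(3,3)$, $o_1=1$ and $\Delta(\lambda_1,\lambda_2)$ is even;
\item $\Delta(\lambda_1,h_2)=4$, $(p_3,p_4)=(2,4)$ and $o_1=1$.
\end{itemize}
\end{condition}

The description by Seifert coefficients in \cite[Theorem 1.2]{Bas} is a consequence. We recover it in Corollary \ref{cor:classes}.

The hard part of Theorem \ref{teo:main} is the necessity of $\Delta(h_1,h_2)=1$. The proof in \cite{Bas}, the only one we know of, first studies the connectedness, length and end points of certain sets of traces. It then uses a count of roots of unity, which takes effect when $\Delta(h_1,h_2)$ exceeds $19$ or $30$, depending on the case. Smaller values require three computer searches and further case analysis.

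We also count roots of unity, but two observations make the count effective from the smallest values on. Measure angles in units of $\pi$.
\begin{itemize}
\item Unless $(p_1,p_2)$ is $(2,4)$, $(3,3)$ or $(4,4)$, every meridian angle in $(\frac15,\frac45)$ is realized by an irreducible representation of $\pi_1(M_1)$ sending $h_1$ to $-1$ (Lemma \ref{lem:window}). The exact set of angles is needed only for these three types.
\item An odd divisor $n\ge3$ of $\Delta(h_1,h_2)$ gives $n-1$ representations of $\pi_1(\Sigma)$ whose angles are evenly distributed as seen from either piece. Unless both pieces have type $(2,4)$, at most $\frac12$ of them fail to extend irreducibly over one piece, and at most $\frac25$ fail to extend over the other. Since $\frac12+\frac25<1$, one of them extends irreducibly over $M$ (Proposition \ref{prop:fibers}).
\end{itemize}

The framework of Section \ref{sec:general} is Bascape's. Lemmas \ref{lem:A}, \ref{lem:P}, \ref{lem:H} and Propositions \ref{prop:PP}, \ref{prop:HA} correspond to Lemmas 5.1, 6.4, 7.8 and Propositions 8.1, 9.1 of \cite{Bas}. The use of the spherical triangle inequalities, with angles chosen near a right angle, follows Sivek and Zentner \cite[Section 2]{SZ}. All of these statements are proved below; no result of either paper is assumed.

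\subsection*{Organization}
Section \ref{sec:notation} fixes notation, and Section \ref{sec:general} reduces the problem to intersections of certain sets of characters of $\pi_1(\Sigma)$. These sets are described in Sections \ref{sec:A}--\ref{sec:H} and intersected in Sections \ref{sec:PP}--\ref{sec:HT}. Section \ref{sec:main} assembles the proof of Theorem \ref{teo:main}.

\section{Notation}\label{sec:notation}
We view $SU(2)$ as the unit quaternions and $U(1)$ as the unit complex numbers in it. The \emph{angle} $\angle X\in[0,1]$ of $X\in SU(2)$ is defined by $\re X=\cos(\pi\angle X)$. It determines the conjugacy class of $X$. The centralizer of an element of $U(1)\setminus\{\pm1\}$ is $U(1)$, so every abelian subgroup is conjugate into $U(1)$. A representation is \emph{central} if its image lies in $\{\pm1\}$, and \emph{irreducible} if its image is not abelian. The distance from a real number $t$ to $\Z$ is written $\|t\|$.

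For $N\ge1$ and $\eps=\pm1$, a non-central $X$ satisfies $X^N=\eps$ exactly when $\angle X$ belongs to
\[
S_\eps(N)=\{k/N \mid 0<k<N,\ (-1)^k=\eps\}.
\]
This set meets every open subinterval of $(0,1)$ of length greater than $2/N$. For $N\le4$ we have
\begin{equation}\label{eq:small}
\begin{gathered}
S_\pm(1)=S_+(2)=\emptyset,\qquad S_-(2)=S_+(4)=\{\tfrac12\},\\
S_-(3)=\{\tfrac13\},\qquad S_+(3)=\{\tfrac23\},\qquad S_-(4)=\{\tfrac14,\tfrac34\}.
\end{gathered}
\end{equation}
These two remarks give the following.

\begin{fact}\label{fact:S}
Every nonempty $S_\eps(N)$ meets $[\frac14,\frac34]$. The only nonempty one that misses $(\frac14,\frac34)$ is $S_-(4)$.
\end{fact}

We write $\pi_1(\Sigma)\cong\Z^2$ additively. A \emph{character} is a homomorphism $\pi_1(\Sigma)\to U(1)$. There are three nontrivial central characters, and linear algebra modulo $2$ gives the next fact.

\begin{fact}\label{fact:central}
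A primitive class is killed by exactly one nontrivial central character. Two primitive classes $\gamma,\gamma'$ are killed by the same one exactly when $\Delta(\gamma,\gamma')$ is even. In either case, some central character takes the value $-1$ on both $\gamma$ and $\gamma'$.
\end{fact}

\subsection{Convention for the Seifert pieces}
We call $(p_1,p_2)$ the \emph{type} of $M_1$. We always use the fibration over the disk and the standard presentation
\[
\pi_1(M_1)=\langle a,b,h_1 \mid a^{p_1}h_1^{q_1},\ b^{p_2}h_1^{q_2},\ [a,h_1],\ [b,h_1]\rangle,\qquad \gcd(p_j,q_j)=1.
\]
The meridian $\mu_1=ab$ and the fiber $h_1$ form a basis of $\pi_1(\Sigma)$. Multiplying $a$ or $b$ by a power of $h_1$ changes the corresponding $q_j$ by any desired multiple of $p_j$, so we assume that \emph{all $q_j$ are odd}. The same conventions apply to $M_2$ and give a second basis $\mu_2,h_2$. The inequality $g_1\le g_2$ is assumed only where stated. All other results also hold with the pieces exchanged.

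\section{A general gluing result}\label{sec:general}
\begin{defn}
Let $T_i$ be the set of characters that extend to a representation $\pi_1(M_i)\to SU(2)$. It contains three subsets:
\begin{itemize}
\item $A_i$, the characters that have an extension with values in $U(1)$;
\item $P_i$, the central characters that have a non-central extension with values in $U(1)$;
\item $H_i$, the characters that have an irreducible extension.
\end{itemize}
\end{defn}

An abelian extension of a non-central character has values in $U(1)$. An abelian extension of a central character can be conjugated into $U(1)$ without changing the character. Hence $T_i=A_i\cup H_i$. Moreover $T_i$ is closed, because $\operatorname{Hom}(\pi_1(M_i),SU(2))$ is compact.

\begin{prop}\label{prop:glue}
The manifold $M$ is $SU(2)$-abelian if and only if $H_1\cap T_2$, $T_1\cap H_2$ and $P_1\cap P_2$ are all empty.
\end{prop}
\begin{proof}
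By van Kampen's theorem, a representation of $\pi_1(M)$ is a pair of representations $\rho_i$ of $\pi_1(M_i)$ that agree on $\pi_1(\Sigma)$. So a point of $H_1\cap T_2$ or $T_1\cap H_2$ gives an irreducible representation. Given a point of $P_1\cap P_2$, take non-central extensions $\rho_1,\rho_2$ with values in $U(1)$, and conjugate $\rho_2$ into a different circle subgroup. They still agree on $\pi_1(\Sigma)$, and their images no longer commute.

Conversely, let $(\rho_1,\rho_2)$ be irreducible, and conjugate it so that its restriction $\eta$ to $\pi_1(\Sigma)$ is a character. If some $\rho_i$ is irreducible, then $\eta$ lies in $H_1\cap T_2$ or $T_1\cap H_2$. Suppose both are abelian. Then neither is central. Also $\eta$ is central, since otherwise both images lie in $U(1)$. Thus $\eta\in P_1\cap P_2$.
\end{proof}

\section{Abelian extensions and the set \texorpdfstring{$A_1$}{A1}}\label{sec:A}
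Write $p_1=g_1r_1$ and $p_2=g_1r_2$, so that $r_1$ and $r_2$ are coprime.

\begin{lemma}\label{lem:A}
The map $\pi_1(\Sigma)\to H_1(M_1;\Z)$ has cokernel $\Z/g_1$, generated by $a=-b$. For one orientation of $\lambda_1$, its kernel is generated by
\begin{equation}\label{eq:long}
o_1\lambda_1=g_1r_1r_2\,\mu_1+(r_1q_2+r_2q_1)\,h_1,\qquad\text{and}\qquad o_1=\gcd(g_1,\,r_1q_2+r_2q_1).
\end{equation}
Furthermore $A_1=\{\eta\mid\eta(o_1\lambda_1)=1\}$, and each $\eta\in A_1$ has exactly $g_1$ extensions with values in $U(1)$.
\end{lemma}
\begin{proof}
Setting $h_1=a+b=0$ gives the cokernel. The class $x\mu_1+yh_1$ is in the kernel exactly when $x=up_1=vp_2$ and $y=uq_1+vq_2$ for some integers $u,v$. The solutions of $up_1=vp_2$ are the multiples of $(u,v)=(r_2,r_1)$, which gives the generator. As $\lambda_1$ is primitive, $o_1$ is the greatest common divisor of the two coefficients. The second coefficient is coprime to $r_1$ and to $r_2$, which gives the formula for $o_1$. Since $U(1)$ is divisible, a character extends exactly when it kills the kernel. Its extensions then form a coset of $\operatorname{Hom}(\Z/g_1,U(1))$.
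\end{proof}

In particular
\begin{equation}\label{eq:lcm}
o_1\mid g_1\qquad\text{and}\qquad o_1\Delta(\lambda_1,h_1)=\lcm(p_1,p_2).
\end{equation}
When $g_1=2$, we have $o_1=2$ exactly when $r_1$ and $r_2$ are both odd. So $o_1=2$ for type $(2,2)$, and $o_1=1$ for type $(2,4)$.

\section{Central characters and the set \texorpdfstring{$P_1$}{P1}}\label{sec:P}
\begin{lemma}\label{lem:P}
If $g_1\ge3$, then $P_1$ consists of all central characters in $A_1$. If $g_1=o_1=2$, then $P_1$ consists of the two central characters with $\eta(h_1)=-1$. Otherwise $P_1$ is empty.
\end{lemma}
\begin{proof}
Two central extensions of a character differ by a homomorphism $\Z/g_1\to\{\pm1\}$. So at most two of the $g_1$ extensions are central, which settles the case $g_1\ge3$.

Let $g_1\le2$, and let $\rho\colon\pi_1(M_1)\to U(1)$ be a non-central extension of a central character. Then $\rho^2$ is nontrivial and factors through the cokernel $\Z/g_1$. Hence $g_1=2$ and $\rho(a)^2=\rho(b)^2=-1$. The relations now read $\rho(h_1)=(-1)^{r_1}=(-1)^{r_2}$. Being coprime, $r_1$ and $r_2$ are both odd, so $o_1=2$ and $\rho(h_1)=-1$. Conversely, if $g_1=o_1=2$, then $(a,b,h_1)\mapsto(\ii,\pm\ii,-1)$ defines non-central extensions of the two characters in question.
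\end{proof}

\section{Irreducible extensions and the set \texorpdfstring{$H_1$}{H1}}\label{sec:H}
For $x,y\in(0,1)$, let $I(x,y)$ be the set of $t$ satisfying
\begin{equation}\label{eq:triangle}
t<x+y,\qquad x<y+t,\qquad y<t+x,\qquad x+y+t<2.
\end{equation}
Thus $I(x,y)=\big(|x-y|,\ \min(x+y,\,2-x-y)\big)$ is an open subinterval of $(0,1)$ of length $2\min(\|x\|,\|y\|)$. Define
\[
J_\eps=J_\eps(p_1,p_2)=\bigcup_{x\in S_\eps(p_1),\ y\in S_\eps(p_2)}I(x,y).
\]

\begin{lemma}\label{lem:H}
A character $\eta$ lies in $H_1$ if and only if $\eta(h_1)=\eps\in\{\pm1\}$ and $\angle\eta(\mu_1)\in J_\eps$. If $\eta(h_1)=\eps\in\{\pm1\}$ and $\angle\eta(\mu_1)$ lies in the closure of $J_\eps$, then $\eta\in T_1$.
\end{lemma}
\begin{proof}
An irreducible representation sends $h_1$ to some $\eps=\pm1$, since non-central elements have abelian centralizers. As the $q_j$ are odd, it amounts to a non-commuting pair $X,Y$, the images of $a,b$, with $X^{p_1}=Y^{p_2}=\eps$. Such pairs have the form
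\[
X=\cos\pi x+u\sin\pi x,\qquad Y=\cos\pi y+v\sin\pi y,
\]
where $x\in S_\eps(p_1)$, $y\in S_\eps(p_2)$, and $u,v$ are any imaginary unit quaternions with $-1<\langle u,v\rangle<1$. Then $\re(XY)=\cos\pi x\cos\pi y-\langle u,v\rangle\sin\pi x\sin\pi y$ takes exactly the values strictly between $\cos\pi(x+y)$ and $\cos\pi(x-y)$. So $\angle(XY)$ takes exactly the values in $I(x,y)$. By conjugating the pair, we can make $XY$ any prescribed element with that angle. The last claim holds because $T_1$ is closed.
\end{proof}

\begin{lemma}\label{lem:window}
If $p_1=2$, then $J_+=\emptyset$. For the three \emph{exceptional} types, the sets $J_\pm$ are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
(p_1,p_2)&(2,4)&(3,3)&(4,4)\\ \hline
J_+&\emptyset&(0,\frac23)&(0,1)\\
J_-&(\frac14,\frac34)&(0,\frac23)&(0,1)\setminus\{\frac12\}
\end{array}
\]
For every other type, $J_-$ contains $(\frac15,\frac45)$, and so does $J_+$ if $p_1\ge3$.
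\end{lemma}
\begin{proof}
The first claim holds because $S_+(2)=\emptyset$. Suppose that $p_2\ge5$ and $(p_1,\eps)\ne(2,+1)$. By Fact \ref{fact:S} there is $x\in S_\eps(p_1)$ with $\|x\|\ge\frac14$. For $t\in(\frac15,\frac45)$, the interval $I(x,t)$ has length greater than $\frac25\ge\frac{2}{p_2}$, so it contains some $y\in S_\eps(p_2)$. Since \eqref{eq:triangle} is symmetric in $x,y,t$, we get $t\in I(x,y)\subseteq J_\eps$.

For $p_2\le4$, substitute \eqref{eq:small} into the definition of $J_\eps$. This gives the table, and also
\[
J_-(2,2)=(0,1),\qquad J_-(2,3)=J_+(3,4)=(\tfrac16,\tfrac56),\qquad J_-(3,4)=(\tfrac1{12},\tfrac{11}{12}).\qedhere
\]
\end{proof}

\section{The intersection of \texorpdfstring{$P_1$ and $P_2$}{P1 and P2}}\label{sec:PP}
\begin{prop}\label{prop:PP}
Suppose $g_1\le g_2$. Then $P_1\cap P_2=\emptyset$ if and only if Condition A holds. In that case $g_1\le2$.
\end{prop}
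\begin{proof}
We use Lemma \ref{lem:P} throughout. If $g_1\ge3$, the trivial character lies in $P_1\cap P_2$, and Condition A fails. The first three alternatives of Condition A together say that $P_1$ or $P_2$ is empty. So it remains to consider $g_1=o_1=2$ with $P_2\ne\emptyset$.

If $o_2$ is even, every central character with $\eta(h_2)=-1$ lies in $P_2$. Then $P_1\cap P_2\ne\emptyset$ by Fact \ref{fact:central}. If $o_2$ is odd, then $g_2\ge3$, and $P_2$ consists of the central characters that kill $\lambda_2$. It misses $P_1$ exactly when these also kill $h_1$, that is, when $\Delta(\lambda_2,h_1)$ is even. This is the fourth alternative.
\end{proof}

\section{The intersection of \texorpdfstring{$H_1$ and $A_2$}{H1 and A2}}\label{sec:HA}
\begin{prop}\label{prop:HA}
Let $d=\Delta(\lambda_2,h_1)$. Then $H_1\cap A_2=\emptyset$ exactly in the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
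\item $d=0$, $p_1=2$ and $o_2$ is odd;
\item $d=1$ and $o_2\le2$;
\item $d=4$, $o_2=1$ and $M_1$ has type $(2,4)$;
\item $d=2$, $o_2=1$ and $M_1$ has type $(4,4)$;
\item $o_2d=3$, $M_1$ has type $(3,3)$ and $\Delta(\lambda_1,\lambda_2)$ is even.
\end{enumerate}
\end{prop}
\begin{proof}
Orient $\lambda_2$ so that $o_2\lambda_2=N\mu_1+mh_1$ with $N=o_2d$. Then $o_2=\gcd(N,m)$. By Lemma \ref{lem:A}, a character with $\eta(h_1)=\eps=\pm1$ lies in $A_2$ exactly when $\eta(\mu_1)^N=\eps^m$.

If $N=0$, this equation is $\eps^{o_2}=1$. By Lemma \ref{lem:window}, $J_-$ is never empty, and $J_+$ is empty exactly when $p_1=2$. This gives (a).

Let $N\ge1$ and $\sigma=(-1)^m$. By Lemma \ref{lem:H}, the set $H_1\cap A_2$ is empty exactly when
\begin{equation}\label{eq:miss}
S_+(N)\cap J_+=\emptyset\qquad\text{and}\qquad S_\sigma(N)\cap J_-=\emptyset.
\end{equation}
The set $S_\sigma(N)$ is empty exactly when $N=1$, or $N=2$ and $m$ is even. This is case (b), and then \eqref{eq:miss} holds. Otherwise $S_\sigma(N)$ meets $[\frac14,\frac34]$, so by Lemma \ref{lem:window} only the exceptional types can satisfy \eqref{eq:miss}.
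\begin{itemize}
\item For type $(2,4)$, Fact \ref{fact:S} shows that \eqref{eq:miss} holds exactly when $N=4$ and $m$ is odd. This is (c).
\item For type $(4,4)$ we need $S_+(N)=\emptyset$, so $N=2$ and $m$ is odd. Then $S_\sigma(N)=\{\frac12\}$ does miss $J_-$. This is (d).
\item For type $(3,3)$, the least element of $S_\sigma(N)$ is $\frac1N\le\frac12$ if $m$ is odd, and $\frac2N\le\frac23$ if $m$ is even. So \eqref{eq:miss} holds exactly when $N=3$ and $m$ is even. For $N=3$, formula \eqref{eq:long} gives $o_1o_2\Delta(\lambda_1,\lambda_2)=3|m-q_1-q_2|$. Here $o_1,o_2,q_1,q_2$ are odd, so $m$ has the parity of $\Delta(\lambda_1,\lambda_2)$. This is (e).\qedhere
\end{itemize}
\end{proof}

\section{The intersection of \texorpdfstring{$H_1$ and $T_2$}{H1 and T2}}\label{sec:HT}
\begin{prop}\label{prop:fibers}
If $M$ is $SU(2)$-abelian, then $\Delta(h_1,h_2)=1$.
\end{prop}
\begin{proof}
The three intersections of Proposition \ref{prop:glue} are empty. By Proposition \ref{prop:PP} we may assume $g_1\le2$. If $M_2$ has type $(2,4)$, exchange the pieces. We still have $g_1\le2$, and now $M_2$ has type $(2,4)$ only if both pieces do. Since $M_1$ is not of type $(3,3)$ or $(4,4)$, Lemmas \ref{lem:H} and \ref{lem:window} give
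\begin{equation}\label{eq:inH}
\eta(h_1)=-1\ \text{ and }\ \|\angle\eta(\mu_1)\|>\tfrac14\quad\Longrightarrow\quad\eta\in H_1.
\end{equation}

Let $\beta=\Delta(h_1,h_2)$ and write $h_2=\pm\beta\mu_1+\alpha h_1$. If $\beta$ is even, define characters $\eta_\pm$ by $\eta_\eps(\mu_1)=\ii$ and $\eta_\eps(h_1)=\eps$. Then
\begin{equation}\label{eq:even}
\eta_\eps(h_2)=(-1)^{\beta/2}\eps\qquad\text{and}\qquad\angle\eta_\eps(\mu_1)=\angle\eta_\eps(\mu_2)=\tfrac12.
\end{equation}
Indeed, $\alpha$ is odd, and $\eta_\eps(\mu_2)=\pm\ii$ because $\eta_\eps(\mu_2)$ and $\eta_\eps(h_2)$ generate the image $\{\pm1,\pm\ii\}$. By \eqref{eq:inH}, $\eta_-\in H_1$.

Suppose that $\beta\ne1$. One of the four cases below occurs. In each we assume that the earlier ones do not, and reach a contradiction.

\smallskip
\textbf{Case i) $\beta$ is divisible by $4$} (this includes $\beta=0$). Here $\eta_-(h_2)=-1$. For every type, $\frac12$ is in the closure of $J_-$. So $\eta_-\in H_1\cap T_2$.

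\smallskip
\textbf{Case ii) Both pieces have type $(2,4)$.} By \eqref{eq:long}, $\lambda_1=4\mu_1+sh_1$ with $s$ odd. Hence $\Delta(\lambda_1,h_2)\equiv\pm\beta\not\equiv0\pmod4$. Proposition \ref{prop:HA}, applied to $H_2\cap A_1$, leaves only $\Delta(\lambda_1,h_2)=1$. So $\beta$ is odd, $\beta\ge3$, and $\mu_2\in\pm\lambda_1+\Z h_2$.

Choose an integer $j$ with $\frac5{16}<\frac j\beta<\frac7{16}$. For $\beta=3,5,7$ take $j=1,2,3$; for $\beta\ge9$ the interval is longer than $\frac1\beta$. As $\beta$ is odd, one of the two characters with $\eta(h_1)=-1$ and $\eta(\mu_1)=\pm e^{\pi\ii j/\beta}$ has $\eta(h_2)=-1$. It satisfies $\eta(\mu_2)=\pm e^{\pm4\pi\ii j/\beta}$. Both $\|j/\beta\|$ and $\|4j/\beta\|$ exceed $\frac14$, so $\eta\in H_1\cap H_2$.

\smallskip
\textbf{Case iii) $\beta$ has an odd divisor $n\ge3$.} Define a character $\chi$ by $\chi(h_1)=1$ and $\chi(\mu_1)=e^{2\pi\ii/n}$. Then $\chi(h_2)=1$. So $\chi(\mu_2)$ generates the image of $\chi$, and is also a primitive $n$-th root of unity. By Fact \ref{fact:central} there is a central character $c$ with
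\[
c(h_1)=-1\qquad\text{and}\qquad
\begin{cases}
c(\mu_2)=-1&\text{if $M_2$ has type $(3,3)$,}\\
c(h_2)=-1&\text{otherwise.}
\end{cases}
\]
Consider the characters $\eta_k=c\chi^k$ for $1\le k\le n-1$. They agree with $c$ on both fibers. For each $i$, the squares $\eta_k(\mu_i)^2=\chi(\mu_i)^{2k}$ run once through the nontrivial $n$-th roots of unity. So the numbers $\|\angle\eta_k(\mu_i)\|$ are a rearrangement of the numbers $\|j/n\|$, $1\le j\le n-1$. For an integer $r\ge2$,
\begin{equation}\label{eq:count}
\#\Big\{1\le j\le n-1\ \Big|\ \|j/n\|<\frac1r\Big\}=2\Big\lfloor\frac{n-1}{r}\Big\rfloor\le\frac2r\,(n-1).
\end{equation}

As $n$ is odd, $\|j/n\|$ is never $\frac14$. By \eqref{eq:inH} and \eqref{eq:count}, at most $\frac12(n-1)$ of the $\eta_k$ lie outside $H_1$.

We claim that at most $\frac25(n-1)$ of them lie outside $T_2$. Recall that $M_2$ is not of type $(2,4)$. If it is not of type $(3,3)$ either, the closure of $J_-(p_3,p_4)$ contains $[\frac15,\frac45]$, and the claim follows from \eqref{eq:count} with $r=5$. For type $(3,3)$, both $J_+$ and $J_-$ have closure $[0,\frac23]$. The values $\eta_k(\mu_2)$ are the numbers $-e^{2\pi\ii j/n}$, with angles $1-2\|j/n\|$. Such an angle exceeds $\frac23$ only if $\|j/n\|<\frac16$, so the claim follows from \eqref{eq:count} with $r=6$.

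Since $\frac12+\frac25<1$, some $\eta_k$ lies in $H_1\cap T_2$.

\smallskip
\textbf{Case iv) $\beta=2$.} By Lemma \ref{lem:window}, $\frac12\in J_+$ for every piece with no singular fiber of order $2$. Since $\eta_-(h_2)=1$ and $\eta_-\notin H_2$, we get $p_3=2$. Then $\eta_+\in H_2$ by \eqref{eq:even}, so $\eta_+\notin H_1$, and $p_1=2$. In particular $g_1,g_2\le2$.

If $o_1=o_2=2$, then $P_1\cap P_2\ne\emptyset$ by Proposition \ref{prop:PP}. The pieces now play symmetric roles, so assume $o_1=1$. Then $p_2\ne2$, and by \eqref{eq:lcm} the number $\Delta(\lambda_1,h_1)=\lcm(2,p_2)$ is even and greater than $2$. Since $\Delta(h_2,h_1)=2$, we have $\lambda_1\ne\pm h_2$, and $h_1\equiv h_2$ modulo $2$. So $\Delta(\lambda_1,h_2)$ is even and nonzero. By Proposition \ref{prop:HA}, applied to $H_2\cap A_1$, the piece $M_2$ has type $(2,4)$. Hence $o_2=1$, and the same argument shows that $M_1$ has type $(2,4)$. This was excluded in Case ii).
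\end{proof}

\begin{rmk}
The use of $H_2\cap A_1$ in Case ii) cannot be replaced by a study of $H_1\cap H_2$ alone. Glue two copies of $\mathbb{D}^2(2/1,4/1)$ by $\mu_1=2\mu_2+h_2$ and $h_1=5\mu_2+2h_2$. A character in $H_2$ with $\eta(h_1)=-1$ has $\angle\eta(\mu_2)=\frac35$, and hence $\angle\eta(\mu_1)=\frac15$. So $H_1\cap H_2=\emptyset$ although $\Delta(h_1,h_2)=5$. This gluing is an exception to \cite[Lemma 10.4]{Bas} as stated there. It does not affect Theorem \ref{teo:main}: here $\Delta(\lambda_1,h_2)=23$, so $H_2\cap A_1\neq\emptyset$.
\end{rmk}

\section{The main theorem}\label{sec:main}
\begin{proof}[Proof of Theorem \ref{teo:main}]
By Propositions \ref{prop:glue}, \ref{prop:PP} and \ref{prop:fibers}, Condition A and $\Delta(h_1,h_2)=1$ are necessary. Assume both. Then $P_1\cap P_2=\emptyset$ and $o_1\le g_1\le2$. The fibers $h_1,h_2$ form a basis of $\pi_1(\Sigma)$, so a character in $H_1\cap H_2$ would be central by Lemma \ref{lem:H}. This is impossible, because $J_\pm\subseteq(0,1)$. By Proposition \ref{prop:glue}, $M$ is therefore $SU(2)$-abelian exactly when $H_1\cap A_2$ and $H_2\cap A_1$ are empty.

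Apply Proposition \ref{prop:HA} to $H_1\cap A_2$. Cases (d) and (e) cannot occur, since $g_1\le2$. The remaining cases form Condition B.

Now apply it to $H_2\cap A_1$. Case (a) would give $\lambda_1=\pm h_2$ and $o_1=1$. Then \eqref{eq:lcm} would give $\lcm(p_1,p_2)=\Delta(h_2,h_1)=1$, which is false. In case (e), the bound $o_1\le2$ forces $o_1=1$ and $\Delta(\lambda_1,h_2)=3$. So cases (b)--(e) form Condition C.
\end{proof}

We end by translating the conditions into Seifert coefficients. Put $\Delta_1=\Delta(\lambda_2,h_1)$ and $\Delta_2=\Delta(\lambda_1,h_2)$.

\begin{cor}[{\cite[Theorem 1.2]{Bas}}]\label{cor:classes}
The manifold $M$ is $SU(2)$-abelian if and only if $\Delta(h_1,h_2)=1$ and, possibly after exchanging the pieces, one row of the following table holds.
\begin{center}
\upshape
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccll}
\#&$(\Delta_1,\Delta_2)$&$M_1$&$M_2$\\ \hline
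1&$(0,1)$&$p_1=2$&$p_3=p_4$ odd, $p_3\mid q_3+q_4$\\
2&$(0,3)$&$p_1=2$, $o_1=1$&type $(3,3)$, $3\mid q_3+q_4$\\
3&$(4,1)$&type $(2,4)$&$o_2=1$\\
4&$(4,3)$&type $(2,4)$&type $(3,3)$, $q_3\equiv q_4\pmod3$\\
5&$(1,3)$&$g_1=1$, $p_1p_2$ odd&type $(3,3)$, $q_3\equiv q_4\pmod3$\\
6&$(1,2)$&$g_1\le2$, $o_1=1$&type $(4,4)$, $q_3\equiv q_4\pmod4$\\
7&$(1,1)$&$g_1\le2$, $o_1=1$&$o_2\le2$\\ \hline
\end{tabular}
\end{center}
\end{cor}
\begin{proof}
Assume $\Delta(h_1,h_2)=1$, and let $\ell_i=\Delta(\lambda_i,h_i)$, which is given by \eqref{eq:lcm}. Then $\lambda_1=\pm\Delta_2h_1\pm\ell_1h_2$ and $\lambda_2=\pm\ell_2h_1\pm\Delta_1h_2$. Hence
\begin{equation}\label{eq:parity}
\gcd(\ell_1,\Delta_2)=\gcd(\ell_2,\Delta_1)=1,\qquad\Delta(\lambda_1,\lambda_2)\equiv\ell_1\ell_2+\Delta_1\Delta_2\pmod2.
\end{equation}
If $p_3=p_4$, then $o_2=\gcd(p_3,q_3+q_4)$. So the conditions on $q_3,q_4$ say that $o_2=p_3$ in rows 1 and 2, that $o_2=1$ in rows 4 and 5, and that $o_2=2$ in row 6.

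Suppose that $g_1\le g_2$ and that Conditions A, B and C hold.
\begin{itemize}
\item If $\Delta_1=0$, then $\ell_2=1$. By \eqref{eq:lcm}, $p_3=p_4=o_2$, which is odd. Condition C gives row 1 or 2.
\item If $\Delta_1=4$, then $\ell_1=4$, so $\Delta_2$ is odd. This gives row 3 or 4.
\item If $\Delta_1=1$, then $o_2\le2$. For $\Delta_2=4$ we get row 3 with the pieces exchanged. For $\Delta_2=3$ we have $o_2=1$, and \eqref{eq:parity} forces $\ell_1=\lcm(p_1,p_2)$ to be odd, which gives row 5. For $\Delta_2=2$ we get row 6. For $\Delta_2=1$, Condition A says that some piece has $g_i\le2$ and $o_i=1$, which gives row 7.
\end{itemize}

Conversely, Condition A holds in row 1, and $P_1=\emptyset$ in the other rows. In every row, Proposition \ref{prop:HA} shows that $H_1\cap A_2$ and $H_2\cap A_1$ are empty; the parity required in rows 2, 4 and 5 comes from \eqref{eq:parity}. Finally, $H_1\cap H_2=\emptyset$ as in the proof of Theorem \ref{teo:main}, so Proposition \ref{prop:glue} applies.
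\end{proof}

The table in \cite{Bas} also lists congruences such as $p_1q_2+p_2q_1\equiv\pm o_1g_1\Delta_2\pmod{p_1p_2}$. These hold automatically when $\Delta(h_1,h_2)=1$, as one sees by intersecting \eqref{eq:long} with $h_2$.

\end{document}
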